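\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\title{Hausdorff dimension in outer billiards on kites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwartz proved that the set of unbounded special orbits of outer billiards has the same Hausdorff dimension for almost every kite, and left its value open. We show that it equals
\[
\frac{4}{\pi^2}\sum_{k\ge1}\log\frac{k+1}{k}\,\log\frac{2k+1}{2k-1}=0.5398\ldots
\]
We also give the Hausdorff and packing dimensions for every irrational kite. Finally, we express the dimension of the set swept out by these orbits, as the kite varies, through the abscissa of convergence of a Dirichlet series. It lies strictly between $1.76$ and $2$.
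\end{abstract}

\maketitle

\section{Introduction and results}

The outer billiards map of a convex polygon $K$ reflects a point $\zeta\notin K$ in the vertex $v$ for which $K$ lies to the right of the ray from $\zeta$ through $v$. Neumann and Moser asked whether outer billiards on a convex body can have an unbounded orbit. Schwartz found the first example in \cite{S1}. In the monograph \cite{S2} he then treated all the kites $K(A)$ with vertices
\[
(-1,0),\quad (0,1),\quad (0,-1),\quad (A,0),\qquad 0<A<1,
\]
and showed that unbounded orbits exist exactly when $A$ is irrational.

An orbit is \emph{special} if its points have odd integer ordinates. Let $U_A$ be the union of the unbounded special orbits of $K(A)$. Schwartz proved that the function $A\mapsto\dim_H U_A$ takes every value in $[0,1]$ on every interval, and that it is nevertheless constant almost everywhere. He records in \cite[\S1.3]{S2} that the constant is unknown. We determine it here. As in \cite{S2}, only special orbits are considered.

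\subsection{A fixed kite}

\begin{thm}\label{thm:ae}
For Lebesgue almost every $A$ in $(0,1)$, the Hausdorff and packing dimensions of $U_A$ are both equal to
\[
u_0:=\frac{4}{\pi^2}\sum_{k\ge1}\log\frac{k+1}{k}\,\log\frac{2k+1}{2k-1}=0.5398\ldots
\]
\end{thm}

To treat every parameter, we recall some notation from \cite{S2}. A reduced fraction $p/q$ is \emph{odd} if $pq$ is odd. For irrational $A\in(0,1)$ there is a unique sequence of distinct odd fractions $p_n/q_n$ tending to $A$ such that $p_0/q_0=1/1$ and $|p_nq_{n+1}-p_{n+1}q_n|=2$. It is called the \emph{inferior sequence} of $A$. Put
\[
d_n=\Bigl\lfloor\frac{q_{n+1}}{2q_n}\Bigr\rfloor,\qquad
D_n=\prod_{j=0}^{n-1}(d_j+1),\qquad
\lambda_n=|q_nA-p_n|,\qquad
\cN=\{n\ge0: d_n\ge1\},
\]
and
\[
C_A=\Bigl\{\sum_{n\ge0}2k_n\lambda_n : k_n\in\{0,1,\dots,d_n\}\Bigr\}.
\]
(In \cite{S2} the indices outside $\cN$ are discarded, which does not change $C_A$.) Our only input from billiards is the following part of the Comet Theorem \cite[\S1.3]{S2}.

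\begin{thmA}[Schwartz]
Let $A\in(0,1)$ be irrational. Every unbounded special orbit of $K(A)$ meets $I=[0,2]\times\{-1\}$, and
\[
U_A\cap I=\bigl(C_A\setminus(2\Z+2\Z A)\bigr)\times\{-1\}.
\]
\end{thmA}

\begin{thm}\label{thm:all}
For every irrational $A$ in $(0,1)$, we have
\[
\dim_H U_A=\liminf_{n\to\infty,\ n\in\cN}\frac{\log D_n}{\log q_n},
\qquad
\dim_P U_A=\limsup_{n\to\infty,\ n\in\cN}\frac{\log D_{n+1}}{\log q_{n+1}}.
\]
\end{thm}

The quotient $\log D_n/\log q_n$ already underlies the dimension results of \cite{S2}. Once $C_A$ is recognized as a homogeneous Cantor set, Theorem~\ref{thm:all} also follows from the formulas of Feng, Wen and Wu \cite{FWW}. We give a short direct proof in Section~2. Theorem~\ref{thm:ae} is deduced from it in Section~3.

\subsection{The family of all kites}

Consider now
\[
\cU=\{(A,\zeta)\in\R^3 : A\in(0,1)\setminus\mathbb Q,\ \zeta\in U_A\}.
\]
Theorem~\ref{thm:ae} might suggest that $\cU$ has dimension $1+u_0$. Its dimension is in fact much larger.

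An odd fraction $p/q=p_n/q_n$ determines the terms preceding it in an inferior sequence (see Section~4), so we may write $D(p/q)=D_n$. Let $\sigma$ be the abscissa of convergence of the series
\[
\sum_{p/q\in(0,1)\text{ odd}}D(p/q)\,q^{-t}.
\]

\begin{thm}\label{thm:family}
We have $\dim_H\cU=(1+\sigma)/2$ and $2+u_0\le\sigma<3$. In particular,
\[
1.76<\frac{3+u_0}{2}\le\dim_H\cU<2.
\]
\end{thm}

The bounds on $\sigma$ are proved in Section~4 and the dimension formula in Section~5. We do not know a closed form for $\sigma$.

The proof uses a projective self-similarity of the family $(C_A)$, of the kind that Schwartz observed experimentally \cite[\S1.3, Remark (x)]{S2}. The reduction of a non-conformal dimension problem to a projection theorem goes back to Ledrappier \cite{Le}. For self-affine sets it was used by Falconer and Kempton \cite{FK} and by Rapaport \cite{Ra}. To apply it here we use the inequality $u_0>1/2$.

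\section{Even continued fractions and the Cantor set}

In this section, we prove Theorem~\ref{thm:all}. The constants implied by $\asymp$ are absolute.

Let $T(x)=\operatorname{dist}(1/x,2\Z)$ be the even continued fraction map. For irrational $A\in(0,1)$, put
\[
x_0=\frac{1-A}{1+A},\qquad x_n=T^n(x_0),\qquad e_0=1.
\]
Define integers $a_n\ge1$ and signs $e_n=\pm1$, for $n\ge1$, by
\begin{equation}\label{eq:ecf}
1/x_n=2a_{n+1}+e_{n+1}x_{n+1}\qquad(n\ge0).
\end{equation}
We also put $(p_{-1},q_{-1})=(-1,1)$ and $\lambda_{-1}=1+A$.

\begin{lem}\label{lem:basic}
The inferior sequence of $A$ satisfies
\begin{equation}\label{eq:rec}
(p_{n+1},q_{n+1})=2a_{n+1}(p_n,q_n)+e_n(p_{n-1},q_{n-1})\qquad(n\ge0).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] For $n\ge0$, we have $\lambda_n=x_n\lambda_{n-1}$ and $d_n=a_{n+1}+(e_n-1)/2$.
\item[(ii)] The set $\cN$ is infinite, and $4/3\le q_{n+1}\lambda_n\le4$ for $n\in\cN$.
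\item[(iii)] The number $\ell_n:=\sum_{j\ge n}2d_j\lambda_j$ equals $\lambda_{n-1}+e_n\lambda_n$.
\item[(iv)] For $n\in\cN$, we have $\ell_n\asymp\lambda_{n-1}\asymp1/q_n$ and $|A-p_n/q_n|\le2/q_n^2$.
\item[(v)] For $n\ge0$, we have $D_n\le q_n$ and $\sum_{0\le j<n}2d_jq_j\le2q_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $(p_n,q_n)$ by \eqref{eq:rec}, starting from $(p_0,q_0)=(1,1)$. All entries are odd and consecutive determinants are $\pm2$, so the fractions are reduced. The sequence $(q_n)_{n\ge0}$ is strictly increasing. For $\theta_n=q_nA-p_n$, induction and \eqref{eq:ecf} give $\theta_n=-e_nx_n\theta_{n-1}$. Thus $\theta_n$ is bounded and $p_n/q_n\to A$. By uniqueness, this is the inferior sequence. Both formulas in (i) follow.

If $d_n=0$ for all large $n$, then eventually $1/x_n=2-x_{n+1}$. The positive numbers $1/(1-x_n)$ would then decrease by $1$ at each step, which is impossible. So $\cN$ is infinite. For $n\in\cN$ we have $q_n\lambda_{n+1}\le q_{n+1}\lambda_n/2$. Together with $|q_{n+1}\theta_n-q_n\theta_{n+1}|=2$, this gives (ii). In particular, $\lambda_n$ decreases to $0$.

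By \eqref{eq:ecf} and (i),
\begin{equation}\label{eq:lambda}
\lambda_{n-1}=2a_{n+1}\lambda_n+e_{n+1}\lambda_{n+1}.
\end{equation}
Hence $(\lambda_{n-1}+e_n\lambda_n)-(\lambda_n+e_{n+1}\lambda_{n+1})=2d_n\lambda_n$, and (iii) follows by summation. It implies
\begin{equation}\label{eq:ell}
\ell_{n+1}<2\lambda_n,\qquad 2d_n\lambda_n<\ell_n<2(d_n+1)\lambda_n.
\end{equation}

Let $n\in\cN$. Then $q_{n+1}\asymp d_nq_n$ and $a_{n+1}\asymp d_n$. So (ii), \eqref{eq:lambda} and \eqref{eq:ell} give $\ell_n\asymp\lambda_{n-1}\asymp d_n\lambda_n\asymp1/q_n$. Also $\lambda_n\le4/q_{n+1}\le2/q_n$. This proves (iv).

Finally, $d_j+1\le q_{j+1}/q_j$ and $2d_jq_j\le q_{j+1}$. The numbers $q_{j+1}$ with $j\in\cN$ at least double from one to the next. This proves (v).
\end{proof}

The \emph{intervals of level $n$} are the $D_n$ intervals
\[
\sum_{j=0}^{n-1}2k_j\lambda_j+[0,\ell_n],\qquad k_j\in\{0,\dots,d_j\}.
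\]
Each contains $d_n+1$ intervals of level $n+1$, whose left endpoints are $2\lambda_n$ apart. By \eqref{eq:ell}, the intervals of a given level are disjoint. The set $C_A$ consists of the points that lie in an interval of every level.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A composition of reflections in vertices of $K(A)$ has the form
\begin{equation}\label{eq:iso}
\zeta\mapsto\pm\zeta+(2m_1A+2m_2,\,2m_3),\qquad m_1,m_2,m_3\in\Z.
\end{equation}
By Theorem~A, the set $U_A$ is therefore covered by countably many isometric copies of $C_A$, and it contains one copy up to a countable set. So it suffices to compute the dimensions of $C_A$. Write $h$ for the lower limit and $h'$ for the upper limit in the statement. Both are at most $1$.

Covering $C_A$ by the intervals of level $n\in\cN$ gives $\dim_HC_A\le h$. For the converse, let $0<s<h$. The pair $(D_n,\ell_n)$ equals $(D_{n+1},\ell_{n+1})$ when $n\notin\cN$. Hence there is $B$ such that $1/D_n\le B\ell_n^s$ for all $n$. Let $\tau$ be the measure on $C_A$ giving mass $1/D_n$ to each interval of level $n$.

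An interval $J$ of length $r\in[\ell_{n+1},\ell_n)$ meets at most two intervals of level $n$, and so at most $4+r/\lambda_n$ intervals of level $n+1$. If $r\le\lambda_n$, then $\tau(J)\le5/D_{n+1}\le5Br^s$. Otherwise, by \eqref{eq:ell},
\[
\tau(J)\le\frac{5r}{\lambda_nD_{n+1}}\le\frac{10r}{\ell_nD_n}\le10Br^s.
\]
The mass distribution principle gives $\dim_HC_A\ge s$.

For $r\in[\ell_{n+1},\ell_n)$ we have $n\in\cN$, and $C_A$ can be covered by at most
\[
\min\{D_{n+1},\,2D_n\ell_n/r\}\le4D_{n+1}\min\{1,\lambda_n/r\}
\]
intervals of length $r$. If $h'<s\le1$, this number is $O(r^{-s})$ by Lemma~\ref{lem:basic}(ii). So the upper box dimension of $C_A$ is at most $h'$.

On the other hand, let $n\in\cN$. The left endpoints of the intervals of level $n+1$ with $k_n<d_n$ are $2\lambda_n$-separated, and there are at least $D_{n+1}/2$ of them. Thus the upper box dimension equals $h'$. Every nonempty relatively open subset of $C_A$ has the same upper box dimension, because finitely many of its translates cover $C_A$. Hence $\dim_PC_A=h'$; see \cite[Chapter~3]{Fa}.
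\end{proof}

\section{The dimension for almost every kite}

The map $T$ preserves the infinite measure $dm=2\,dx/(1-x^2)$ on $(0,1)$, and it is conservative and ergodic \cite{Sch,KL}. By Hopf's ratio ergodic theorem \cite[\S2.2]{Aa}, for $f,g\in L^1(m)$ with $g>0$ we have
\begin{equation}\label{eq:hopf}
\frac{\sum_{j<n}f(T^jx)}{\sum_{j<n}g(T^jx)}\longrightarrow\frac{\int f\,dm}{\int g\,dm}
\qquad\text{for almost every }x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Write $1/x=2a(x)+e(x)T(x)$, and put
\[
f(x)=\log\Bigl(a(Tx)+\frac{1+e(x)}2\Bigr),\qquad g(x)=\log\frac1x.
\]
By Lemma~\ref{lem:basic}(i),
\[
\log D_{n+1}=\log(d_0+1)+\sum_{j=0}^{n-1}f(x_j),\qquad
\log\frac{\lambda_{-1}}{\lambda_{n-1}}=\sum_{j=0}^{n-1}g(x_j).
\]
We have $\int g\,dm=2\sum_{k\ge0}(2k+1)^{-2}=\pi^2/4$.

The image under $T$ of the restriction of $m$ to $\{e=\pm1\}$ has density
\[
\sum_{a\ge1}\frac{2}{(2a\pm x)^2-1}
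=\sum_{a\ge1}\Bigl(\frac1{2a-1\pm x}-\frac1{2a+1\pm x}\Bigr)=\frac1{1\pm x}.
\]
For irrational $x$, we have $a(x)\ge k$ exactly when $x<1/(2k-1)$. Therefore
\begin{align*}
\int f\,dm&=\int_0^1\Bigl(\frac{\log(a(x)+1)}{1+x}+\frac{\log a(x)}{1-x}\Bigr)dx\\
&=\sum_{k\ge1}\log\frac{k+1}{k}\Bigl(\int_0^{1/(2k-1)}\frac{dx}{1+x}+\int_0^{1/(2k+1)}\frac{dx}{1-x}\Bigr)\\
&=\sum_{k\ge1}\log\frac{k+1}{k}\,\log\frac{2k+1}{2k-1}<\infty.
\end{align*}
Apply \eqref{eq:hopf} to the pairs $(f,g)$ and $(g\circ T,g)$. For almost every $A$ we obtain
\[
\frac{\log D_{n+1}}{-\log\lambda_{n-1}}\to u_0,\qquad
\frac{\log\lambda_n}{\log\lambda_{n-1}}\to1.
\]
Consequently $\log D_n/(-\log\lambda_{n-1})\to u_0$. For $n\in\cN$ we have $q_n\asymp1/\lambda_{n-1}$ and $q_{n+1}\asymp1/\lambda_n$. So both expressions in Theorem~\ref{thm:all} equal $u_0$.
\end{proof}

The first ten terms of the series add up to $1.2389\ldots$, while $\pi^2/8=1.2337\ldots$. This already shows that $u_0>1/2$.

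\section{On the series over odd fractions}

A \emph{word} is a finite sequence $w=(a_1,e_1,\dots,a_{n-1},e_{n-1},a_n)$, where $n\ge1$, the $a_j$ are positive integers and $e_j=\pm1$. It defines $p_j,q_j$ for $j\le n$ by \eqref{eq:rec}. Put $Q_j=(q_j+p_j)/2$ and $R_j=(q_j-p_j)/2$. Taking $e_n=1$, we get by induction
\begin{equation}\label{eq:M}
M_w:=\begin{pmatrix}2a_1&e_1\\1&0\end{pmatrix}\cdots\begin{pmatrix}2a_n&e_n\\1&0\end{pmatrix}
=\begin{pmatrix}Q_n&Q_{n-1}\\R_n&R_{n-1}\end{pmatrix}
=:\begin{pmatrix}Q&Q'\\R&R'\end{pmatrix}.
\end{equation}
Here $\det M_w=\pm1$, $0\le R'<R<Q$ and $R'<Q'<Q$. With $q=q_n$, we have $Q+R=q$.

The map $w\mapsto p_n/q_n$ is a bijection from words onto the odd fractions in $(0,1)$. Indeed, solving \eqref{eq:ecf} backwards from $x_n=0$ gives $x_j\in(0,1)$ for $j<n$ and $x_0=R/Q$. So $w$ can be read from the $T$-orbit of $R/Q$. Conversely, an odd fraction $p/q$ gives a reduced fraction $R/Q=(q-p)/(q+p)$ with $Q+R$ odd. The map $T$ preserves this parity and lowers denominators, so the orbit of $R/Q$ avoids $1$ and reaches $0$.

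\begin{lem}\label{lem:sigma}
We have $2+u_0\le\sigma<3$.
\end{lem}

\begin{proof}
Let $t>\sigma$. The function
\[
A\mapsto\sum_{|A-p/q|\le2/q^2}D(p/q)\,q^{2-t},
\]
where the sum is over odd fractions in $(0,1)$, is integrable. By Lemma~\ref{lem:basic}(iv), for almost every $A$ we therefore have $D_n\le q_n^{t-2}$ for all large $n\in\cN$. Theorems~\ref{thm:ae} and~\ref{thm:all} give $u_0\le t-2$.

For the upper bound, let $2<t\le3$. To a word $w$ ending with $a_n$, attach
\[
y=\frac{q_{n-1}}{q_n}\in(0,1),\qquad V(w)=\frac{D_nq_n^{-t}}{1-y}.
\]
The \emph{children} of $w$ are obtained by appending $(e_n,a_{n+1})=(\pm1,a)$. With $\phi(r)=r^{1-t}/(r-1)$, the sum of $V$ over the children of $w$ is
\[
D_nq_n^{-t}\bigl(\phi(2-y)+\Sigma_t(y)\bigr),\qquad
\Sigma_t(y)=\sum_{a\ge1}(a+1)\bigl(\phi(2a+y)+\phi(2a+2-y)\bigr).
\]
The function $\phi$ is convex on $(1,\infty)$, so $\Sigma_t(y)\le\Sigma_t(0)$. The concavity of $r\mapsto1-r^{1-t}$ gives
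\[
\frac1{1-y}-\phi(2-y)=\frac{1-(2-y)^{1-t}}{1-y}\ge1-2^{1-t}.
\]
For $t=3$, the last number is $3/4$, whereas
\[
\Sigma_3(0)=\sum_{a\ge1}\frac{2a+1}{4a^2(2a-1)}-\frac14
=2\log2-\frac{\pi^2}{24}-\frac14<0.73.
\]
By continuity in $t$, there are $t\in(2,3)$ and $c>0$ such that, for every word $w$,
\[
\sum_{w'\text{ child of }w}V(w')\le V(w)-cD_nq_n^{-t}.
\]
Summing over successive generations, we see that $c\sum D(p/q)q^{-t}$ is at most the sum of $V$ over the words $(a_1)$. That sum is at most $\frac32\sum_{a\ge1}(a+1)(2a+1)^{-t}$, which is finite.
\end{proof}

\section{Proof of Theorem~\ref{thm:family}}

Put $\cC=\{(A,y):A\in(0,1)\setminus\mathbb Q,\ y\in C_A\}$. The maps \eqref{eq:iso} define countably many affine automorphisms of the $(A,\zeta)$-space. By Theorem~A, the set $\cU$ is covered by the corresponding images of $\cC\times\{-1\}$, and it contains $\cC\times\{-1\}$ apart from countably many lines. Since $(1+\sigma)/2>1$, it suffices to show that
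\[
\dim_H\cC=\frac{1+\sigma}2.
\]
In this section, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{The upper bound}

Let $(A,y)\in\cC$ and $n\in\cN$ with $n\ge1$. Then $|A-p_n/q_n|\le2/q_n^2$, and $y$ is within $C/q_n$ of one of the $D_n$ numbers
\[
\sum_{j=0}^{n-1}2k_j|q_jA-p_j|.
\]
By Lemma~\ref{lem:basic}(v), each of these is a $2q_n$-Lipschitz function of $A$.

Thus each odd fraction $p/q$ determines $D(p/q)$ rectangles of size $4q^{-2}\times Cq^{-1}$, and every point of $\cC$ lies in such a rectangle for infinitely many $p/q$. Each rectangle is covered by $Cq$ squares of side $q^{-2}$. The series $\sum D(p/q)q^{1-2s}$ converges for $s>(1+\sigma)/2$, and then $\cC$ has zero $s$-dimensional Hausdorff measure.

\subsection{Projective self-similarity}

Write the points of $\R^3$ as $(y,u)$, with $u=(u_1,u_2)$. Take a word $w$ as in \eqref{eq:M} and digits $k_j\in\{0,\dots,d_j\}$ for $0\le j<n$. Given $u$, define $\lambda_j(u)$ by \eqref{eq:lambda}, starting from $(\lambda_{-1},\lambda_0)=u$ and taking $e_n=1$. Then
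\[
\lambda_j(u)=\pm(R_ju_1-Q_ju_2),\qquad (\lambda_{n-1}(u),\lambda_n(u))=M_w^{-1}u.
\]
Put $L(u)=\sum_{j=0}^{n-1}2k_j\lambda_j(u)$ and define $G\in GL_3(\Z)$ by
\[
G^{-1}(y,u)=\bigl(y-L(u),\,M_w^{-1}u\bigr).
\]
By Lemma~\ref{lem:basic}(v), the coefficients of $L$, and hence all entries of $G^{-1}$, are at most $2q$ in absolute value.

We let $G$ act projectively on the affine plane $X=\{u_1+2u_2=1\}$, and write $G\cdot P$ for this action. Consider the disjoint compact convex sets
\begin{align*}
\Omega&=\{(y,u)\in X:0\le u_2\le u_1,\ 0\le y\le u_1+u_2\},\\
\Omega^*&=\{(y,u)\in X:0\le-u_1\le u_2,\ |y|\le32\}.
\end{align*}
Rescaling a vector so that $u=(1+A,1-A)$ identifies $\Omega$ with the rectangle $0\le A\le1$, $0\le y\le2$, in a bi-Lipschitz way. We regard $\cC$ as a subset of $\Omega$.

\begin{lem}\label{lem:proj}
Suppose that $q\ge8$.
\begin{enumerate}
\item[(i)] We have $G\cdot\Omega\subset\Omega$. For $P\in\Omega$, we have $GP=\kappa\,(G\cdot P)$ with $\kappa\asymp q$.
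\item[(ii)] We have $G^{-1}\cdot\Omega^*\subset\Omega^*$. For $z\in\Omega^*$, we have $G^{-1}z=\kappa'\,(G^{-1}\cdot z)$ with $|\kappa'|\asymp q$.
\item[(iii)] For $P,\tilde P\in\Omega$, we have $|G\cdot P-G\cdot\tilde P|\ge cq^{-2}|P-\tilde P|$.
\end{enumerate}
The maps $G$ and $G^{-1}$ act respectively on $x=u_2/u_1\in[0,1]$ and $\xi=-u_1/u_2\in[0,1]$ by
\begin{equation}\label{eq:base}
x\mapsto\frac{R+R'x}{Q+Q'x},\qquad \xi\mapsto\frac{Q'+R'\xi}{Q+R\xi}.
\end{equation}
\end{lem}

\begin{proof}
The formulas \eqref{eq:base} and the size of $\kappa$ follow from \eqref{eq:M}.

Let $x\in(0,1)$ be irrational. The expansion \eqref{eq:ecf} of its image begins with $w$, followed by $e_n=1$ and $x_n=x$. By Lemma~\ref{lem:basic}(iii), $G$ maps the fibre of $\Omega$ over $x$ onto the interval of level $n$ with digits $k_0,\dots,k_{n-1}$. By continuity, $G\cdot\Omega\subset\Omega$.

On $\Omega^*$ we have $|u_1|\le1$ and $1/2\le u_2\le1$. Also
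\[
M_w^{-1}u=\pm\bigl(-R'|u_1|-Q'u_2,\ R|u_1|+Qu_2\bigr).
\]
Thus $q/4\le|\kappa'|\le2q$. The new first coordinate is at most $4(32+4q)/q\le32$ in absolute value. This proves (ii).

On $G\cdot\Omega$, the projective action of $G^{-1}$ consists in applying a matrix with entries $O(q)$ and dividing by a number $\asymp1/q$. The result stays in the bounded set $\Omega$. So this action is $Cq^2$-Lipschitz, which is (iii).
\end{proof}

\subsection{The lower bound}

For $z$ in the plane, let $\pi_z(P)=(P-z)/|P-z|$ be the radial projection from $z$. We use the following result from \cite{Or}.

\begin{thmB}[Orponen]
Let $\mu$ be a compactly supported probability measure on $\R^2$ such that $\iint|P-\tilde P|^{-s}\,d\mu\,d\mu<\infty$ for some $s\in(1,2)$. Then the set of $z\notin\operatorname{supp}\mu$ for which the image measure $\pi_z\mu$ is not absolutely continuous has Hausdorff dimension at most $2-s$.
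\end{thmB}

Since $\sigma\ge2+u_0>5/2$, we may fix $t$ with $5/2<t<\sigma$. There are arbitrarily large $H$ such that
\[
\sum_{H\le q<2H}D(p/q)\ge H^t.
\]
We construct a subset of $\cC$ of dimension at least $(1+t)/2-o(1)$, as $H\to\infty$.

\medskip
\noindent\emph{Step 1: a separated system.}
Consider the words with $H\le q<2H$. Their fractions $R/Q$ are distinct. Each fraction $Q'/Q$ comes from at most two words, because $Q'R\equiv\pm1\pmod Q$ and $0<R<Q$. All these fractions have denominator less than $2H$.

Join two words if their fractions $R/Q$, or their fractions $Q'/Q$, differ by less than $10H^{-2}$. This graph has bounded degree, and so bounded chromatic number. Keep a colour class on which the sum of $D$ is at least $cH^t$. The images of the maps \eqref{eq:base} lie within $Q^{-2}\le4H^{-2}$ of $R/Q$ and $Q'/Q$ respectively. So, for distinct retained words, these images are $2H^{-2}$-separated.

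For each retained word, list its digit strings in lexicographic order and keep every other one, starting with the first. We obtain matrices $G_1,\dots,G_N$ with $N\ge cH^t$. At most $2H$ of them come from any one word.

The sets $G_i\cdot\Omega$ are $cH^{-2}$-separated. For different words, this follows from the separation in $x$. For a common word, put $\ell(u)=\lambda_{n-1}(u)+\lambda_n(u)$, so that $\ell(u)\asymp1/H$ on the sets concerned. Each of them is given by $0\le y-L(u)\le\ell(u)$ over the same range of $u$. Between two retained fibres there is a discarded one, of length $\ell(u)$. The linear forms involved have coefficients $O(H)$, and the claim follows.

\medskip
\noindent\emph{Step 2: two measures.}
For $\omega\in\{1,\dots,N\}^{\mathbb N}$, consider the intersection of the nested compact sets $G_{\omega_1}\cdots G_{\omega_j}\cdot\Omega$. It lies over a single value of $x$, whose expansion is the concatenation of the corresponding words, joined by signs $+1$. The $T$-orbit of this $x$ stays in $(0,1)$, so $x$ is irrational. The fibres over $x$ are nested intervals of increasing level. Hence the intersection is a single point $P(\omega)$ of $\cC$.

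Let $\mathbb P$ be the uniform Bernoulli measure and $\mu$ the law of $P(\omega)$. By Step~1 and Lemma~\ref{lem:proj}(iii), there is $\delta=cH^{-2}$ such that
\begin{equation}\label{eq:sep}
|P(\omega)-P(\tilde\omega)|<\delta^j\quad\Longrightarrow\quad
\omega_i=\tilde\omega_i\ \text{ for }1\le i\le j.
\end{equation}
So $\mu(B(P(\omega),\delta^j))\le N^{-j}$, and $\mu$ satisfies the hypothesis of Theorem~B with some $s=t/2-o(1)$.

By Lemma~\ref{lem:proj}(ii) and compactness, there is a probability measure $\nu$ on $\Omega^*$ with
\[
\nu=\frac1N\sum_{i=1}^N(G_i^{-1})_*\nu.
\]
Its $\xi$-marginal is stationary for the second family of maps in \eqref{eq:base}. These maps have derivatives at least $cH^{-2}$ in absolute value, have $2H^{-2}$-separated images, and have weights at most $2H/N$. So the marginal gives mass at most $(2H/N)^j$ to any interval of length $(cH^{-2})^j$. Consequently $\nu$ vanishes on every set of Hausdorff dimension less than $(t-1)/2-o(1)$.

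As $t>5/2$, we have $2-t/2<(t-1)/2$. For large $H$, Theorem~B therefore shows that $\pi_z\mu$ is absolutely continuous for $\nu$-almost every $z$.

For $z\in\Omega^*$ and $P,\tilde P\in\Omega$, viewed as vectors of $\R^3$, we have
\[
|\det(z,P,\tilde P)|\asymp|\pi_z(P)-\pi_z(\tilde P)|,
\]
because $\Omega$ and $\Omega^*$ are disjoint, compact and convex. The Hardy--Littlewood maximal function of a finite measure on the circle is finite Lebesgue almost everywhere. Hence
\[
\mathcal M(z,\omega):=\sup_{\rho>0}\ \rho^{-1}\mu\{\tilde P:|\det(z,P(\omega),\tilde P)|\le\rho\}
\]
is finite for $\nu\otimes\mathbb P$-almost every $(z,\omega)$.

\medskip
\noindent\emph{Step 3: the local dimension of $\mu$.}
The map
\[
S(z,\omega)=\bigl(G_{\omega_1}^{-1}\cdot z,\ (\omega_2,\omega_3,\dots)\bigr)
\]
preserves $\nu\otimes\mathbb P$. Write $S^j(z,\omega)=(z_j,\omega^{(j)})$, $P=P(\omega)$ and $P_j=P(\omega^{(j)})$.

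Let $\tilde P=P(\tilde\omega)$ lie in $B(P,\delta^j)$, and put $\tilde P_j=P(\tilde\omega^{(j)})$. By \eqref{eq:sep}, the matrix $G_{\omega_1}\cdots G_{\omega_j}$ maps $z_j,P_j,\tilde P_j$ projectively to $z,P,\tilde P$. It has determinant $\pm1$. So parts (i) and (ii) of Lemma~\ref{lem:proj} give
\[
|\det(z_j,P_j,\tilde P_j)|\le\frac{(CH)^{2j}}{(cH)^j}\,|\det(z,P,\tilde P)|\le(C/H)^j.
\]
Conditionally on the first $j$ symbols of $\tilde\omega$, the point $\tilde P_j$ has law $\mu$. Therefore
\begin{equation}\label{eq:local}
\mu(B(P,\delta^j))\le N^{-j}(C/H)^j\,\mathcal M(S^j(z,\omega)).
\end{equation}

By Birkhoff's theorem, almost every point of $\{\mathcal M\le K\}$ returns to this set with a positive limiting frequency. In particular, the ratio of consecutive return times tends to $1$. Apply \eqref{eq:local} at these times, and let $K\to\infty$. For $\mu$-almost every $P$, we get
\[
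\liminf_{r\to0}\frac{\log\mu(B(P,r))}{\log r}
\ge\frac{\log(NH/C)}{\log(1/\delta)}\ge\frac{1+t}{2}-o(1).
\]
The mass distribution principle gives the same lower bound for $\dim_H\cC$. Letting $H\to\infty$ and then $t\to\sigma$, we obtain $\dim_H\cC\ge(1+\sigma)/2$. With Lemma~\ref{lem:sigma}, this proves Theorem~\ref{thm:family}. \qed

\begin{thebibliography}{99}

\bibitem{Aa} J. Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem{Fa} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.

\bibitem{FK} K. Falconer and T. Kempton, \emph{Planar self-affine sets with equal Hausdorff, box and affinity dimensions}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem{FWW} D.-J. Feng, Z.-Y. Wen and J. Wu, \emph{Some dimensional results for homogeneous Moran sets}, Sci. China Ser. A 40 (1997).

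\bibitem{KL} C. Kraaikamp and A. Lopes, \emph{The theta group and the continued fraction expansion with even partial quotients}, Geom. Dedicata 59 (1996).

\bibitem{Le} F. Ledrappier, \emph{On the dimension of some graphs}, Contemp. Math. 135 (1992).

\bibitem{Or} T. Orponen, \emph{On the dimension and smoothness of radial projections}, Anal. PDE 12 (2019).

\bibitem{Ra} A. Rapaport, \emph{On self-affine measures with equal Hausdorff and Lyapunov dimensions}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{S1} R. E. Schwartz, \emph{Unbounded orbits for outer billiards}, J. Mod. Dyn. (2007); arXiv:math/0702073.

\bibitem{S2} R. E. Schwartz, \emph{Outer Billiards on Kites}, Ann. of Math. Stud. 171, Princeton Univ. Press, 2009. Section numbers refer to arXiv:0709.1229.

\bibitem{Sch} F. Schweiger, \emph{Continued fractions with odd and even partial quotients}, Arbeitsber. Math. Inst. Univ. Salzburg 4 (1982).

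\end{thebibliography}

\end{document}
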